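\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{titlesec,hyperref}
\titleformat{\subsection}{\it}{\thesubsection.\enspace}{1pt}{}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\nm}[2]{\|#1\|_{L^{#2}}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title{Short proofs of global existence and optimal decay for weak solutions\\ of two inviscid Oldroyd-B models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\hrule

\begin{abstract}
We give short, self-contained proofs of the three main theorems of Deng, Luo and Yin on weak solutions to the 2-D inviscid Oldroyd-B models with stress diffusion. For the co-rotation model, one argument covers vorticity in $L^p$ for all $1<p<\infty$. It uses neither commutator estimates nor paraproducts, and it shows that their smallness condition on the initial stress can be dropped. For the noncorotation model without damping, the optimal $H^1$ decay follows from a Nash-type inequality and one integration in time, with no preliminary rate and no iteration.
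\end{abstract}

\tableofcontents

\section{Introduction}
We consider the Oldroyd-B system with stress diffusion in $\mathbb{R}^2$:
\begin{align}\label{OB}
\left\{\begin{array}{l}
\partial_tu+u\cdot\nabla u+\nabla P=\Div\tau+\nu\Delta u,\qquad \Div u=0,\\[1ex]
\partial_t\tau+u\cdot\nabla\tau+a\tau+Q(\nabla u,\tau)=\alpha D(u)+\Delta\tau,\\[1ex]
(u,\tau)|_{t=0}=(u_0,\tau_0).
\end{array}\right.
\end{align}
The unknowns are the velocity $u$, the pressure $P$ and the symmetric stress $\tau$. With $D(u)$ and $\Omega(u)$ the symmetric and antisymmetric parts of $\nabla u$,
$$Q(\nabla u,\tau)=\tau\Omega(u)-\Omega(u)\tau+b\,(D(u)\tau+\tau D(u)).$$
Two choices of the parameters are treated:
\begin{align*}
&\text{the \emph{co-rotation model}:}&&a=1,\quad \alpha=b=0;\\
&\text{the \emph{noncorotation model}:}&&a=0,\quad \alpha=1,\quad b\in[-1,1].
\end{align*}
The theorems concern the inviscid case $\nu=0$. Positive viscosity serves only to construct solutions. Throughout, $u_0$ is divergence free, $\tau_0$ is symmetric, $U=(u,\tau)$ and $U_0=(u_0,\tau_0)$.

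\subsection{The inviscid Oldroyd-B models.}
T. M. Elgindi and F. Rousset \cite{ER} proved global regularity for the damped 2-D system, for small data in general and for large data when $Q=0$. P. Constantin, J. Wu, J. Zhao and Y. Zhu \cite{CWZZ} obtained small global strong solutions without damping. Their optimal decay in the plane was established by Z. Luo, W. Luo and Z. Yin \cite{LLY}. W. Deng, Z. Luo and Z. Yin \cite{DLY1} studied strong solutions of the co-rotation model. For small data in critical Besov spaces, see the recent work of Y. Lu, C. Liang and Z. Yin \cite{LuLY}.

\subsection{Global weak solutions.}
For $\tau=0$ the co-rotation model is the Euler equation, whose weak solutions with $L^p$ vorticity are classical \cite{MB}. W. Deng, Z. Luo and Z. Yin \cite{DLY} extended that theory to stresses which are small in $L^2$. Their proof treats $p<2$ and $p\geq2$ separately, by commutator estimates and Bony's decomposition.

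The same paper gives the optimal decay of small $H^1$ solutions of the noncorotation model. There, Fourier splitting yields logarithmic rates of every order and then a first algebraic rate, which is improved twice through negative Besov norms. C. Liang and Z. Luo \cite{LL} recently treated fractional stress diffusion, also by improving a preliminary rate obtained from Fourier splitting.

\subsection{Main results.}
We use the notion of solution of \cite{DLY}.
\begin{defi}\label{def}
A pair $(u,\tau)$, with $\Div u=0$ and $\tau$ symmetric, is a global weak solution of \eqref{OB} with $\nu=0$ if the following hold.\\
(1) For some $p\in(1,\infty)$ and all $T>0$, $u\in C_T(L^2)\cap L^\infty_T(\dot W^{1,p})$ and $\tau\in C_T(L^2_w)\cap L^2_T(H^1)$.\\
(2) For all $\psi,\phi\in\mathscr{D}([0,\infty)\times\mathbb{R}^2)$ with $\Div\psi=0$,
\begin{align*}
&\int_0^\infty\!\!\int u\cdot\partial_t\psi+(u\otimes u-\tau):\nabla\psi\,dxdt=-\int u_0\cdot\psi(0)\,dx,\\
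&\int_0^\infty\!\!\int \tau:(\partial_t\phi+u\cdot\nabla\phi)-\nabla\tau:\nabla\phi+(\alpha D(u)-a\tau-Q):\phi\,dxdt=-\int\tau_0:\phi(0)\,dx.
\end{align*}
\end{defi}

The next three results contain Theorems 1.4, 1.6 and 1.12 of \cite{DLY}, respectively.

\begin{theo}\label{thA}
If $u_0\in H^1$ and $\tau_0\in H^1\cap L^\infty$, the inviscid co-rotation model has a global weak solution such that, for all $t\geq0$,
\begin{align}\label{estA}
\|U(t)\|_{H^1}^2\leq\|U_0\|_{H^1}^2\,e^{C(1+\nm{\tau_0}{\infty}^2)}.
\end{align}
\end{theo}
\begin{rema}
In \cite[Theorem 1.4]{DLY} the left side is printed without its square. This is a misprint, since that inequality fails at $t=0$ for small data.
\end{rema}

\begin{theo}\label{thB}
Let $1<p<\infty$, $u_0\in L^2\cap\dot W^{1,p}$ and $\tau_0\in L^2\cap L^p$. Put
$$A=\nm{u_0}{2}+\nm{\nabla u_0}{p}+\nm{\tau_0}{2}+\nm{\tau_0}{p}.$$
The inviscid co-rotation model has a global weak solution with
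$$u\in L^\infty(0,\infty;L^2\cap\dot W^{1,p}),\qquad \tau\in L^\infty(0,\infty;L^2\cap L^p)\cap(L^1\cap L^2)(0,\infty;\dot H^1)\cap L^1(0,\infty;B^0_{\infty,1}),$$
and, for a constant $C=C(p)$,
\begin{align}\label{estB}
\|\nabla u\|_{L^\infty(0,\infty;L^p)}+\|\tau\|_{\tilde L^1(0,\infty;B^2_{p,\infty})}\leq CA\,e^{CA\nm{\tau_0}{2}}.
\end{align}
If also $(u_0,\tau_0)\in\dot W^{1,r}\times L^r$ for some $r\in(1,\infty)$, the same solution has these properties with $r$ in place of $p$.
\end{theo}
\begin{rema}
Theorem 1.6 of \cite{DLY} requires $\nm{\tau_0}{2}$ to be small. For $p\geq2$ its hypothesis is
$$\nm{\tau_0}{2}\big(1+\nm{\tau_0}{p}+\|u_0\|_{L^2\cap\dot W^{1,p}}\big)\leq c.$$
With $c\leq1$ this gives $A\nm{\tau_0}{2}\leq2$. Then \eqref{estB} and Bernstein's inequality yield
$$\|\tau\|_{\tilde L^1(0,\infty;B^{2-2/p}_{\infty,\infty})}\leq CA,$$
which is the estimate stated there. All the other assertions of that theorem appear in Theorem \ref{thB}, without smallness.
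\end{rema}

\begin{theo}\label{thC}
There is $c>0$ such that, if $\|U_0\|_{H^1}\leq c$, the inviscid noncorotation model has a global weak solution $U\in L^\infty(0,\infty;H^1)$. If moreover $U_0\in\dot B^{-1}_{2,\infty}$, then for all $t\geq0$,
\begin{align}\label{estC}
\nm{U(t)}{2}+(1+t)^{\frac12}\nm{\nabla U(t)}{2}\leq C\big(\|U_0\|_{H^1}+\|U_0\|_{\dot B^{-1}_{2,\infty}}\big)(1+t)^{-\frac12}.
\end{align}
\end{theo}
\begin{rema}
The norm $\|U_0\|_{\dot B^{-1}_{2,\infty}}$ need not be small. As in \cite{DLY}, the word ``optimal'' refers to the lower bounds proved for strong solutions in \cite{LLY}.
\end{rema}

\subsection{Motivations and main ideas.}
For the co-rotation model we use the variable $\Gamma=\curl u-\RR\tau$, $\RR=\Delta^{-1}\curl\Div$, of \cite{ER}; see \cite{HKR} for its Boussinesq predecessor. Its equation contains the commutator $[\RR,u\cdot\nabla]\tau$. No cancellation in this commutator is needed: each of its two terms is bounded in $L^p$ by $\nm{u}{2p}\nm{\nabla\tau}{2p}$, and both factors have the size of a square root of $\nm{\nabla u}{p}$. The term $Q$ costs only the square root of a logarithm, as in the inequality of Brezis and Gallouet \cite{BG}. Each doubling of our bound for $\nm{\nabla u}{p}$ therefore uses up a definite part of the finite integral $\int_0^\infty\|\tau\|_{H^1}dt$, and it remains to count the doublings.

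For the decay, let $E\approx\|U\|_{H^1}^2$ be the energy, which satisfies $E'\lesssim-\nm{\nabla U}{2}^2$. The low frequencies of $U$ are controlled by a function $M$ with $M'=\nm{U}{2}\nm{\nabla U}{2}$. Nash's argument \cite{Nash} gives $E\lesssim M\nm{\nabla U}{2}$. The key observation is that these three facts imply
$$(\log M)'\lesssim-(\sqrt E)'.$$
So $M$ is bounded before any decay is known, and the optimal rate follows at once.

Bounding the Fourier transform of the nonlinearity by its $L^1$ norm goes back to Schonbek \cite{Sch}. Deducing decay from a negative norm by interpolation is the method of \cite{GW,SS,XX}. The basic estimates of Section \ref{basic} are due to \cite{DLY1}, and the energy of Section \ref{noncor} is that of \cite{DLY}. We reprove both.

\medskip
\noindent\textbf{Structure of the paper:} Section 2 lists the classical inequalities used and constructs viscous approximations. Section 3 bounds these uniformly in the viscosity. Section 4 passes to the limit, and Section 5 proves the decay.

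\section{Preliminaries}
We write $f\lesssim g$ for $f\leq Cg$. Outside the proof of Lemma \ref{approx}, constants depend at most on $p$; in particular they do not depend on $\nu$. Matrices carry the Frobenius norm, $\langle\cdot,\cdot\rangle$ is the $L^2$ product, $\|f\|_{H^1}^2=\nm{f}{2}^2+\nm{\nabla f}{2}^2$, and $\PP$ is the Leray projector. We set
$$\omega=\curl u,\qquad F=u\cdot\nabla\tau+Q(\nabla u,\tau).$$
For divergence-free $u$ in the plane and symmetric $\tau$, integration by parts gives
\begin{align}\label{cancel}
\langle\Div\tau,u\rangle=-\langle D(u),\tau\rangle,\qquad \nm{D(u)}{2}^2=\tfrac12\nm{\nabla u}{2}^2,\qquad\langle u\cdot\nabla u,\Delta u\rangle=0.
\end{align}

Let $\Delta_j$ ($j\geq-1$) and $\dot\Delta_j$ ($j\in\mathbb{Z}$) be the usual dyadic blocks \cite{BCD}. The Besov norms that occur are
$$\|f\|_{B^0_{\infty,1}}=\sum_j\nm{\Delta_jf}{\infty},\quad \|f\|_{\dot B^{-1}_{2,\infty}}=\sup_j2^{-j}\nm{\dot\Delta_jf}{2},\quad \|f\|_{\tilde L^1(0,T;B^s_{q,\infty})}=\sup_j2^{js}\int_0^T\nm{\Delta_jf}{q}dt.$$
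The following facts are classical; see \cite[Lemmas 2.1 and 2.4]{BCD}, \cite{Nir} and \cite{Stein}.
\begin{lemm}\label{tools}
(1) For $j\geq-1$, $k\in\{0,1\}$ and $1\leq q\leq r\leq\infty$,
$$\nm{\nabla^k\Delta_jf}{r}\lesssim2^{j(k+\frac2q-\frac2r)}\nm{\Delta_jf}{q},\qquad\nm{e^{t(\Delta-1)}\Delta_jf}{q}\lesssim e^{-c4^jt}\nm{f}{q}.$$
(2) For $1<p<\infty$ and $f\in L^2(\mathbb{R}^2)$,
$$\nm{f}{2p}^2\lesssim\nm{f}{2}\nm{\nabla f}{p},\qquad\nm{f}{\infty}^2\lesssim\nm{f}{2}\nm{\Delta f}{2}.$$
(3) For $1<p<\infty$, $\RR$ is bounded on $L^p$, and $\nm{\nabla u}{p}\lesssim\nm{\curl u}{p}$ for divergence-free $u\in L^2$.
\end{lemm}

The approximate solutions are given by the next lemma.
\begin{lemm}\label{approx}
Let $U_0\in L^2$ and $0<\nu\leq\frac12$. Either model, with datum $e^{\nu\Delta}U_0$, has a solution $U^\nu\in\bigcap_mC^1([0,T^*);H^m)$, and $T^*=\infty$ unless
\begin{align}\label{blow}
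\int_0^{T^*}\nm{U^\nu}{2}^2\nm{\nabla U^\nu}{2}^2\,dt=\infty.
\end{align}
For the co-rotation model, if $\nabla u_0,\tau_0\in L^p$ with $1<p<\infty$, then $\omega^\nu,\tau^\nu\in\bigcap_kC^1([0,T^*);W^{k,p})$.
\end{lemm}
\begin{proof}
On pairs with $\Div u=0$ and $\tau$ symmetric, the system reads
$$\partial_tU-(\nu\Delta u,\Delta\tau)=\big(\PP(\Div\tau-u\cdot\nabla u),\ \alpha D(u)-a\tau-F\big).$$
For $m\geq2$ the right side maps $H^m$ to $H^{m-1}$ and is Lipschitz on bounded sets. The heat semigroup maps $H^{m-1}$ to $H^m$ with norm $O(1+t^{-1/2})$. The contraction principle gives a unique solution in $C_T(H^m)\cap L^2_T(H^{m+1})$, which continues while its $H^m$ norm is bounded.

By Leibniz's rule and the interpolation inequality $\nm{\nabla^iU}{4}\lesssim\nm{U}{4}^{1-i/k}\nm{\nabla^kU}{4}^{i/k}$, the quadratic terms are bounded in $H^{m-1}$ by
$$C\nm{U}{4}\|U\|_{W^{m,4}}\lesssim\nm{U}{4}\|U\|_{H^m}^{1/2}\|U\|_{H^{m+1}}^{1/2}.$$
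The $H^m$ energy estimate and Young's inequality then give
$$\frac d{dt}\|U\|_{H^m}^2\leq C_{\nu,m}(1+\nm{U}{4}^4)\|U\|_{H^m}^2.$$
Since $\nm{U}{4}^4\lesssim\nm{U}{2}^2\nm{\nabla U}{2}^2$, the lifespan does not depend on $m$, and it is finite only if \eqref{blow} holds.

Finally, the product of two functions in $\bigcap_mH^m$ belongs to every $W^{k,p}$, and so does $e^{\nu\Delta}(\curl u_0,\tau_0)$. The last assertion follows from Duhamel's formula, applied first to $\tau$ and then to $\omega$.
\end{proof}

\section{Global estimates}
Here and in Section 5, $U$ stands for $U^\nu$. The operator $e^{\nu\Delta}$ increases none of the norms used, so we state the bounds in terms of $U_0$.

\subsection{The co-rotation case}
\subsubsection{Basic energy estimates}\label{basic}
\begin{lemm}\label{energy}
For the co-rotation model, $T^*=\infty$. With $\delta=\nm{\tau_0}{2}$ and $1<q\leq\infty$,
\begin{align}\label{base}
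\nm{\tau(t)}{q}\leq e^{-t}\nm{\tau_0}{q},\qquad\|\tau\|_{(L^1\cap L^2)(0,\infty;H^1)}\lesssim\delta,\qquad\nm{u(t)}{2}\leq\nm{u_0}{2}+\delta.
\end{align}
\end{lemm}
\begin{proof}
Since $(\tau\Omega-\Omega\tau):\tau=0$, the tensor $\sigma=e^t\tau$ satisfies
$$(\partial_t+u\cdot\nabla-\Delta)|\sigma|^2=-2|\nabla\sigma|^2.$$
Hence $(|\sigma|^2+\varepsilon^2)^{1/2}-\varepsilon$ is a nonnegative subsolution of the transport-diffusion equation, and its $L^q$ norm does not increase. Letting $\varepsilon\to0$ gives the first bound.

Integrating the identity gives $2\int_0^{T^*}e^{2t}\nm{\nabla\tau}{2}^2dt\leq\delta^2$. By Cauchy--Schwarz, $\int_0^{T^*}\nm{\nabla\tau}{2}dt\leq\delta$, and the second bound follows. Finally,
$$\frac12\frac d{dt}\nm{u}{2}^2+\nu\nm{\nabla u}{2}^2\leq\nm{u}{2}\nm{\nabla\tau}{2}.$$
This gives the third bound and $\int_0^{T^*}\nm{\nabla u}{2}^2dt<\infty$, so \eqref{blow} fails.
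\end{proof}

\begin{prop}\label{propA}
Under the assumptions of Theorem \ref{thA}, $U^\nu$ satisfies \eqref{estA}.
\end{prop}
\begin{proof}
Two integrations by parts give $\langle u\cdot\nabla\tau,\Delta\tau\rangle=\int\partial_ku_j\,\tau:\partial_j\partial_k\tau\,dx$. Therefore
$$|\langle F,\Delta\tau\rangle|\lesssim e^{-t}\nm{\tau_0}{\infty}\nm{\nabla u}{2}\nm{\Delta\tau}{2}.$$
Put $W=\nm{\nabla u}{2}^2+e^t\nm{\nabla\tau}{2}^2$. Testing the equations with $-\Delta u$ and $-e^t\Delta\tau$ and using \eqref{cancel}, we find
$$W'+2e^t\nm{\Delta\tau}{2}^2\leq C(1+\nm{\tau_0}{\infty})\nm{\nabla u}{2}\nm{\Delta\tau}{2}.$$
Thus $W'\lesssim(1+\nm{\tau_0}{\infty}^2)e^{-t}W$. Gronwall's lemma and \eqref{base} finish the proof.
\end{proof}

\subsubsection{Global estimates of vorticity}
\begin{prop}\label{propB}
Under the assumptions of Theorem \ref{thB}, $U^\nu$ satisfies \eqref{estB}.
\end{prop}
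\begin{proof}
We may assume $A>0$. Define
$$Y(t)=A+\int_0^t\nm{u}{2p}\nm{\nabla\tau}{2p}+\nm{\nabla u}{p}\nm{\tau}{\infty}\,ds.$$
By H\"older's inequality and the boundedness of $\RR$ on $L^{2p}$,
\begin{align}\label{source}
\nm{F}{p}+\nm{u\cdot\nabla\RR\tau}{p}\lesssim Y'.
\end{align}

\textbf{Step 1: $Y$ controls the solution.} We have
$$(\partial_t+u\cdot\nabla-\nu\Delta)\omega=\Delta\RR\tau,\qquad(\partial_t-\Delta+1)\tau=-F.$$
Hence $\Gamma=(1-\nu)\omega-\RR\tau$ solves
$$(\partial_t+u\cdot\nabla-\nu\Delta)\Gamma=\RR\tau+\RR F-u\cdot\nabla\RR\tau.$$
The $L^p$ estimate for this equation, with \eqref{base} and \eqref{source}, gives $\nm{\Gamma(t)}{p}\lesssim Y(t)$. Duhamel's formula for $\tau$ and Lemma \ref{tools}(1) give
$$4^j\int_0^t\nm{\Delta_j\tau}{p}ds\lesssim\nm{\tau_0}{p}+\int_0^t\nm{F}{p}ds\lesssim Y(t).$$
As $\nu\leq\frac12$, Lemma \ref{tools}(3) now yields
\begin{align}\label{control}
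\nm{\nabla u(t)}{p}+\|\tau\|_{\tilde L^1(0,t;B^2_{p,\infty})}\lesssim Y(t).
\end{align}

\textbf{Step 2: the cost of doubling $Y$.} Suppose that $Y$ increases from $2^{k-1}A$ to $2^kA$ on an interval $I_k$, where $k\geq1$. Put
$$h_k=\int_{I_k}\|\tau\|_{H^1}dt,\qquad\theta=1-\frac1p>0.$$
By Lemma \ref{tools}(1) and \eqref{control},
\begin{align}\label{block}
\int_{I_k}\nm{\Delta_j\tau}{\infty}+2^{-j\theta}\nm{\nabla\Delta_j\tau}{2p}\,dt
&\lesssim\int_{I_k}\min\big\{2^j\nm{\Delta_j\tau}{2},\,2^{\frac{2j}p}\nm{\Delta_j\tau}{p}\big\}dt\\
&\lesssim\min\{h_k,\,2^{k-2j\theta}A\}.\notag
\end{align}
Summing two geometric series, we get
$$\int_{I_k}\nm{\nabla\tau}{2p}dt\lesssim\sum_j\min\{2^{j\theta}h_k,\,2^{k-j\theta}A\}\lesssim2^{k/2}\sqrt{Ah_k}.$$
To bound $\nm{\tau}{\infty}$, split the blocks at $j=k/(2\theta)$. By Cauchy--Schwarz, the lower ones contribute at most $C\sum_{j\leq k/(2\theta)}2^j\nm{\Delta_j\tau}{2}\lesssim\sqrt k\,\|\tau\|_{H^1}$. For the higher ones, bound the last minimum in \eqref{block} by the geometric mean $2^{k/2-j\theta}\sqrt{Ah_k}$. This gives
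$$\int_{I_k}\nm{\tau}{\infty}dt\lesssim\sqrt k\,h_k+\sqrt{Ah_k}.$$
On $I_k$ we have $\nm{u}{2}\leq A$ and $\nm{\nabla u}{p}\lesssim2^kA$, so $\nm{u}{2p}\lesssim2^{k/2}A$ by Lemma \ref{tools}(2). Therefore
$$2^{k-1}A=\int_{I_k}Y'dt\lesssim2^kA\big(\sqrt{Ah_k}+\sqrt k\,h_k\big).$$
Dividing by $2^kA$ and using Young's inequality, we obtain
\begin{align}\label{cost}
1\lesssim(A+\sqrt k)\,h_k.
\end{align}

\textbf{Step 3: counting.} The function $Y$ is continuous and nondecreasing. If it reaches $2^KA$, we sum \eqref{cost} over consecutive intervals $I_1,\dots,I_K$. Since $\sum h_k\lesssim\delta$ by \eqref{base}, we get $K\lesssim(A+\sqrt K)\delta$. Hence $K\lesssim A\delta+\delta^2\lesssim A\delta$. Thus $Y\leq2Ae^{CA\delta}$ for all time, and \eqref{control} gives \eqref{estB}.
\end{proof}

\subsection{The noncorotation case}\label{noncor}
Define
$$E=\|U\|_{H^1}^2+\tfrac14\langle u,\Div\tau\rangle,\qquad G=\nm{\nabla U}{2}^2,\qquad H=G+\nm{\Delta\tau}{2}^2.$$
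Note that $\frac78\|U\|_{H^1}^2\leq E\leq\frac98\|U\|_{H^1}^2$.
\begin{prop}\label{propC}
There is $c\in(0,1)$ such that, if $\|U_0\|_{H^1}\leq c$, then for the noncorotation model $T^*=\infty$ and
\begin{align}\label{lyap}
E'+\tfrac1{32}H\leq0,\qquad G(t)\lesssim G(s)\quad\text{for }0\leq s\leq t.
\end{align}
\end{prop}
\begin{proof}
By Lemma \ref{tools}(2),
\begin{align}\label{Fest}
\nm{F}{2}\lesssim\nm{u}{4}\nm{\nabla\tau}{4}+\nm{\nabla u}{2}\nm{\tau}{\infty}\lesssim\nm{U}{2}^{\frac12}G^{\frac12}\nm{\Delta\tau}{2}^{\frac12}\lesssim(EH)^{\frac12}.
\end{align}
Test the system with $U$ and with $-\Delta U$. The coupling terms cancel by \eqref{cancel}, and we obtain
\begin{align}
\tfrac12\tfrac d{dt}\nm{U}{2}^2+\nm{\nabla\tau}{2}^2&\leq C\nm{\nabla u}{2}\nm{\tau}{4}^2\lesssim E^{\frac12}H,\label{e0}\\
\tfrac12G'+\nm{\Delta\tau}{2}^2&\leq\nm{F}{2}\nm{\Delta\tau}{2}\lesssim E^{\frac12}H.\label{e1}
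\end{align}
For the cross term, the equations and \eqref{cancel} give
\begin{align*}
\tfrac d{dt}\langle u,\Div\tau\rangle+\tfrac12\nm{\nabla u}{2}^2
&=\nm{\PP\Div\tau}{2}^2-(1+\nu)\langle D(u),\Delta\tau\rangle+\langle u\otimes u,\nabla\PP\Div\tau\rangle+\langle D(u),F\rangle\\
&\leq\nm{\nabla\tau}{2}^2+\tfrac14\nm{\nabla u}{2}^2+4\nm{\Delta\tau}{2}^2+CE^{\frac12}H.
\end{align*}
Adding a quarter of this to twice \eqref{e0} and twice \eqref{e1}, we get $E'+\frac1{16}H\leq C_0E^{1/2}H$. Choose $c$ so that $C_0E(0)^{1/2}<\frac1{32}$. By continuity this bound persists, which proves the first inequality of \eqref{lyap}. It also excludes \eqref{blow}.

Next insert the middle bound of \eqref{Fest} into \eqref{e1}. Young's inequality gives $G'\lesssim\nm{U}{2}^2G^2$. Since $\int_0^\infty\nm{U}{2}^2G\,dt\lesssim E(0)^2\lesssim1$, Gronwall's lemma gives the second inequality.
\end{proof}

\section{Global existence}
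\begin{prop}\label{limit}
Let $1<p<\infty$. For either model, suppose that the $U^\nu$ are global and that $U^\nu$, $\nabla u^\nu$ and $\nabla\tau^\nu$ are bounded, uniformly in $\nu$, in $L^\infty(0,\infty;L^2)$, $L^\infty(0,\infty;L^p)$ and $L^2(0,\infty;L^2)$, respectively. Then there are a global weak solution $U$ and a sequence $\nu\to0$ along which $U^\nu(t)\rightharpoonup U(t)$ in $L^2$ for every $t\geq0$.
\end{prop}
\begin{proof}
Write $(\partial_ku_i)\tau=\partial_k(u_i\tau)-u_i\partial_k\tau$. Every quadratic term of \eqref{OB} is then a linear combination of components of
\begin{align}\label{quad}
\nabla(u\otimes u),\qquad\nabla(u\otimes\tau),\qquad u\otimes\nabla\tau.
\end{align}
Since $L^1\hookrightarrow H^{-2}$, the derivative $\partial_tU^\nu$ is bounded in $L^2_T(H^{-3})$ for every $T$. By the Arzel\`a--Ascoli theorem, a sequence $U^\nu$ converges in $C_T(L^2_w)$ for every $T$. The limit $U$ belongs to $C_T(H^{-3})$ and inherits the assumed bounds.

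The space $L^2\cap\dot W^{1,p}$ embeds compactly into $L^2_{loc}$. Hence $u^\nu(t)\to u(t)$ in $L^2_{loc}$ for every $t$, and by dominated convergence $u^\nu\to u$ in $L^2_{loc}([0,\infty)\times\mathbb{R}^2)$. Also $\tau^\nu\rightharpoonup\tau$ in $L^2_T(H^1)$. So the terms \eqref{quad} pass to the limit against test functions, while $\nu\Delta u^\nu\to0$. The product rule above remains valid for the limit, because $\nabla u\in L^p$ and $\tau\in H^1\subset L^{p/(p-1)}_{loc}$ for almost every $t$. This proves Definition \ref{def}(2).

It remains to check that $u\in C_T(L^2)$. If $p\leq2$, then $u$ is bounded in $H^{2-2/p}$ by Sobolev's inequality and continuous in $H^{-3}$, and interpolation suffices. If $p>2$, then $u^\nu$ is bounded in $L^2\cap L^\infty$, so $u^\nu\cdot\nabla u^\nu$ is bounded in $L^2$. Thus $\partial_tu^\nu-\nu\Delta u^\nu$ is bounded in $L^2_T(L^2)$, and $\partial_tu\in L^2_T(L^2)$.
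\end{proof}

\noindent\textbf{Proof of Theorems \ref{thA} and \ref{thB}:}\\
Lemma \ref{energy}, together with Proposition \ref{propA} or \ref{propB}, verifies the hypotheses of Proposition \ref{limit}. The bounds \eqref{base}, and \eqref{estA} or \eqref{estB}, pass to the limit by weak lower semicontinuity at each time and Fatou's lemma. In Theorem \ref{thB}, Bernstein's inequality gives
$$\int_0^\infty\|\tau\|_{B^0_{\infty,1}}dt\lesssim\sum_{j\geq-1}2^{-j(2-\frac2p)}\|\tau\|_{\tilde L^1(0,\infty;B^2_{p,\infty})}<\infty.$$
The family $U^\nu$ does not depend on $p$. The same limit therefore satisfies these bounds for every exponent $r\in(1,\infty)$ such that $\nabla u_0,\tau_0\in L^r$.\hfill$\Box$

\section{Optimal decay rate}
\begin{prop}\label{decay}
If $\|U_0\|_{H^1}\leq c$ and $U_0\in\dot B^{-1}_{2,\infty}$, the solutions $U^\nu$ of the noncorotation model satisfy \eqref{estC}.
\end{prop}
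\begin{proof}
If $E$ vanishes at some time, it vanishes afterwards by \eqref{lyap}. So we work on the interval where $E>0$. Put
$$M_0=\|U_0\|_{H^1}+\|U_0\|_{\dot B^{-1}_{2,\infty}},\qquad M(t)=M_0+\int_0^t\nm{U}{2}\nm{\nabla U}{2}\,ds.$$

\textbf{Step 1: a Nash inequality.} Let $N=(\PP(u\cdot\nabla u),F)$. Since $\xi\cdot\hat u=0$ and $\hat\tau$ is symmetric, the two coupling terms cancel at each frequency:
$$\tfrac12\partial_t|\hat U|^2+\nu|\xi|^2|\hat u|^2+|\xi|^2|\hat\tau|^2=-\operatorname{Re}\big(\hat N\cdot\overline{\hat U}\big).$$
Moreover $|\hat N|\lesssim\nm{u\cdot\nabla u}{1}+\nm{F}{1}\lesssim M'$. Hence $|\hat U(t,\xi)|\leq|\hat U_0(\xi)|+CM(t)$ for almost every $\xi$. Summing dyadic blocks gives $\|\hat U_0\|_{L^2(|\xi|\leq R)}\lesssim RM_0$. Consequently, for every $R>0$,
$$\nm{U}{2}\lesssim\|\hat U\|_{L^2(|\xi|\leq R)}+R^{-1}\sqrt G\lesssim RM+R^{-1}\sqrt G.$$
Optimizing in $R$ gives $\nm{U}{2}^2\lesssim M\sqrt G$. Since also $\sqrt G\lesssim\sqrt{E(0)}\lesssim M$, we conclude that
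\begin{align}\label{nash}
E\lesssim M\sqrt G.
\end{align}

\textbf{Step 2: $M$ is bounded.} By \eqref{nash} and \eqref{lyap},
$$\frac{M'}{M}\lesssim\frac{\sqrt E\sqrt G}{M}\lesssim\frac{G}{\sqrt E}\leq-64\,(\sqrt E)'.$$
Integrating, we find $M\leq M_0e^{C\sqrt{E(0)}}\lesssim M_0$.

\textbf{Step 3: the rates.} Now \eqref{lyap} and \eqref{nash} give $(1/E)'\geq G/(32E^2)\gtrsim M_0^{-2}$. As $E(0)\lesssim M_0^2$, it follows that
$$E(t)\lesssim M_0^2(1+t)^{-1}.$$
Using both parts of \eqref{lyap}, we then obtain
$$tG(t)\lesssim\int_{t/2}^tG(s)\,ds\leq32E(t/2)\lesssim M_0^2(1+t)^{-1}.$$
Together with $G\lesssim M_0^2$, this gives $G(t)\lesssim M_0^2(1+t)^{-2}$ and proves \eqref{estC}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thC}:}\\
By Proposition \ref{propC}, the hypotheses of Proposition \ref{limit} hold with $p=2$, and $\|U^\nu(t)\|_{H^1}\lesssim\|U_0\|_{H^1}$. This bound passes to the limit at each time by weak lower semicontinuity. When $U_0\in\dot B^{-1}_{2,\infty}$, so does the estimate of Proposition \ref{decay}.\hfill$\Box$

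\phantomsection
\addcontentsline{toc}{section}{\refname}
\end{document}
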